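\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\cc{{\cal C}}
\def\Z{{\bf Z}}
\def\F{{\bf F}_2}
\def\QZ{{\bf Q}/{\bf Z}}
\def\Hyp{{\cal H}}
\def\Hom{\mathrm{Hom}}
\def\la{\longrightarrow}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{Braided stacks and Wu classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A group of isometries of a quadratic form acts on the associated braided groupoid if and only if a
class of degree three vanishes. For forms with values in $\QZ$, this class has been expected to
vanish always. We identify it with a Wu class, and show that the expectation is false. The finite
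groups for which the class is always zero turn out to be exactly those whose Sylow 2-subgroups embed
in $U(2)$. We also prove that $O^+_{2n}(\F)$ acts on the braided groupoid of its defining form if
and only if $n\leq 5$.
\end{abstract}

\section{Introduction}

\indent\indent A braided groupoid with invertible objects is determined up to equivalence by its two
homotopy groups $B$ and $A$, together with the quadratic map $\tau:B\la A$ which records the
braiding of an object with itself. Every quadratic map occurs in this way \cite{js}. Breen
\cite{breen} examined the corresponding classification in a topos, as the first step of his
description of braided $n$-stacks by multilinear invariants. It is governed there by an exact
sequence
\be
\label{seq}
0\to \mathrm{Ext}^2(B,A)\to H^4(K(B,2),A)\to \Hom(\Gamma_2B,A)\stackrel{o}{\la}\mathrm{Ext}^3(B,A).
\ee
The class $o(\tau)$ is the obstruction to the existence of a braided stack with invariant $\tau$. It
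is not computed in \cite{breen}.

\bigskip

We study this obstruction in the topos of $G$-sets, with $A=\QZ$ and trivial action on $A$. It then
lies in $H^3(G,B^\vee)$, where $B^\vee=\Hom(B,\QZ)$, and it vanishes exactly when the action of $G$
on $(B,\tau)$ comes from an action on the braided groupoid. For $B$ finite and $\tau$ nondegenerate,
this is the first obstruction of Etingof, Nikshych and Ostrik \cite{eno} to the existence of a
$G$-crossed braided extension of a pointed modular category. In physics it is known as the $H^3$
obstruction for a symmetry of a system of abelian anyons \cite{bbcw}.

For non-abelian anyons the analogous class can be nonzero \cite{fv}. For abelian ones it has been
widely believed to vanish in all cases; see \cite{bch}, \cite{lt}, and \cite{orii}, where this belief
is recorded as an unproved folklore statement. Vanishing is known when $B$ has odd order, and it is
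proved in \cite{orii} for the variant in which $G=\Z/2$ acts by time reversal. If $G$ is allowed to
act arbitrarily on $A$, the question is related to the absence of equivariant Moore spaces
\cite{carlsson}, and to the non-formality of the chains on $K(B,n)$ as a functor of $B$ \cite{st}.
These results do not decide the case of constant coefficients $\QZ$.

\bigskip

We show that the expected vanishing fails, and we determine the groups for which it holds. Our main
result (theorem \ref{th:groups}) asserts that {\it all the actions of a finite group $G$ on quadratic
forms are unobstructed if and only if the Sylow 2-subgroups of $G$ embed in $U(2)$}. Every other
finite group has an obstructed action on a nondegenerate, and even hyperbolic, form on a finite
2-group. The smallest such group is $(\Z/2)^3$.

One may also fix the form and let the group vary. For the hyperbolic form on $\F^{2n}$, which
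describes $n$ copies of the toric code, we find (theorem \ref{th:toric}) that {\it the action of the
full orthogonal group is unobstructed if and only if $n\leq 5$}. The counterexample for $n=6$ is
explicit. The positive answer for $n=5$ comes from an exceptional vertex operator algebra.

\bigskip

The starting point is the identity $o(\tau)\cup v=b(v\cup v)$, valid for every class $v$ of degree
three, where $b$ is the bilinear form of $\tau$. It is an analog in degree three of the formula of
Poonen and Rains for the torsor of theta characteristics \cite{pr}. The identity turns the
obstruction into a self-intersection number on a 6-manifold. We analyze this number by means of the
involution which exchanges the factors of a product, in the manner of van Kampen's theory of double
points. The group $(\Gamma_2\Lambda)_G$ in which the universal obstruction lives is of the kind used
by Hambleton and Kreck in the classification of 4-manifolds \cite{hk}. What remains at the end is a
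question about sextics with prescribed quadruple points.

\bigskip

Group actions on groupoids are always understood in the coherent weak sense. Cohomology has integer
coefficients unless others are indicated, and $H^*_G$ denotes Borel equivariant cohomology. For
finite $B$, nothing changes if $\QZ$ is replaced by ${\bf C}^\times$ and the groupoid by its
linearization, so that our results apply as they stand to pointed braided fusion categories. We do
not consider symmetries which act on $\QZ$ by a sign.

\section{Braided stacks and a Wu formula}

\indent\indent Let $\tau$ be a quadratic map from an abelian group $B$ to $\QZ$. We view it as a
homomorphism $\Gamma_2B\la\QZ$, so that its bilinear form
\[ b(x,y)=\tau(x+y)-\tau(x)-\tau(y) \]
is the value of $\tau$ on the product $xy\in\Gamma_2B$. Let $\cc(B,\tau)$ be the corresponding
braided groupoid, and let $G$ be a discrete group acting on $B$ and preserving $\tau$. We say that
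this action {\it lifts} if it is induced by an action of $G$ on $\cc(B,\tau)$ by braided
equivalences which are the identity on $\QZ$.

A lift is a braided stack on the topos of $G$-sets with invariant $\tau$. As explained in
\cite{breen}, such stacks are classified by their $k$-invariants. These are the classes in
$H^4(K(B,2)_{hG},\QZ)$ which vanish on the zero section $BG$ and restrict to $\tau$ on $K(B,2)$. By
\cite{eml}, the groups $H^j(K(B,2),\QZ)$ for $0\leq j\leq4$ are
\be
\label{rows}
\QZ,\qquad 0,\qquad B^\vee,\qquad 0,\qquad \Hom(\Gamma_2B,\QZ).
\ee
In the Serre spectral sequence of $K(B,2)_{hG}\la BG$, the section prevents any differential from
reaching the bottom row. The action therefore lifts if and only if the class
\[ o(\tau)=d_3\tau\in H^3(G,B^\vee) \]
vanishes. This is the class which occurs in (\ref{seq}). It is compatible with restriction along
homomorphisms $G'\la G$, and along equivariant maps $B'\la B$.

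For a finite abelian group $B$, let $\Hyp(B)$ be the group $B\oplus B^\vee$ with the hyperbolic form
$(x,\xi)\mapsto\xi(x)$. The following remark allows us to work with degenerate forms.

\begin{lemma}
\label{le:hyp}
Suppose that $B$ is finite, that $o(\tau)\neq0$, and that $\tau(x)=\beta(x,x)$ for some bilinear form
$\beta$, not necessarily invariant. Then $G$ has an action on $\Hyp(B)$ which does not lift.
\end{lemma}
{\bf Proof:} The form $(x,\xi)\mapsto\tau(x)+\xi(x)$ on $B\oplus B^\vee$ is invariant. Its
obstruction is nonzero, since it restricts to $o(\tau)$ on $B$. The map
$(x,\xi)\mapsto(x,\xi+\beta(x,-))$ is an isometry from this form to $\Hyp(B)$.

\begin{proposition}
\label{pr:wu}
Let $Y$ be a CW-complex with a map to $BG$. For every $v\in H^3(Y,B)$, the relation
\[ o(\tau)\cup v=b(v\cup v) \]
holds in $H^6(Y,\QZ)$.
\end{proposition}
{\bf Proof:} Since $b$ is symmetric and $v$ has odd degree, the right-hand side is killed by 2, and
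we may disregard signs. It suffices to treat the universal case, in which $Y=K(B,3)_{hG}$ and $v$ is
the tautological class.

The zero section $BG\la Y$ has homotopy fibre $K(B,2)$. Consider its Serre spectral sequence with
coefficients in $\QZ$. By (\ref{rows}), the three terms in
\[ E_3^{0,4}\stackrel{d_3}{\la}E_3^{3,2}\stackrel{d_3}{\la}E_3^{6,0} \]
coincide with the corresponding terms of $E_2$. The second arrow is the cup-product with the
$k$-invariant $v$. The middle term is
\[ H^3(Y,B^\vee)=H^3(G,B^\vee)\oplus\Hom_G(B,B^\vee), \]
where a homomorphism $\phi$ in the second summand stands for the class $\phi_*v$.

We compute the two components of $d_3\tau$. Pulling our fibration back along the zero section gives
$K(B,2)_{hG}\la BG$, so that the first component is $o(\tau)$. Pulling it back to $K(B,3)$ gives the
path fibration. The homology spectral sequence of the latter is a module over the Pontrjagin ring of
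$K(B,2)$, so that its differential $B\otimes B\la H_4(K(B,2))=\Gamma_2B$ is the product. The second
component is therefore $b$. The proposition now follows from the relation $d_3d_3\tau=0$.

\begin{example}
\label{ex:torus}
{\rm Let $L=\Z^2\oplus\Z^2$, with the symplectic form
$\omega((x,y),(x',y'))=x\cdot y'-y\cdot x'$. Let the generators $g_1,g_2$ of $\Z^2$ act on $L$ by
$g_i(x,y)=(x,y+S_ix)$, where
\[ S_1=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad S_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}. \]
Since $S_1e_1=S_2e_2$, there is a 1-cocycle $u$ with $u(g_1)=(e_2,0)$ and $u(g_2)=(e_1,0)$. The value
of $\omega(u\cup u)$ on the 2-torus is
\[ \omega(u(g_1),g_1u(g_2))-\omega(u(g_2),g_2u(g_1))=-1. \]

Now let $G=(\Z^2)^3$ act on $B=L^{\otimes3}/N$, with $N$ even. Let $\tau$ be the quadratic map with
values in $\frac12\Z/\Z$ which has bilinear form $\frac12\omega^{\otimes3}$ and vanishes on the
tensor basis. Since $\omega$ is alternating, $\tau(x\otimes y\otimes z)$ is additive in each
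variable. It follows that $\tau$ vanishes on all decomposable tensors, and hence that it is
invariant. For $v=u\times u\times u$, the value of $b(v\cup v)$ on the 6-torus is $\frac12$, so that
$o(\tau)\neq0$.

By lemma \ref{le:hyp}, the action of the orthogonal group of $\Hyp((\Z/N)^m)$ does not lift when $N$
is even and $m=64$. The same then holds for all $m\geq 64$.}
\end{example}

\section{The diagonal class}

\indent\indent Let $G$ be finite. We will now see that the Wu formula determines $o(\tau)$
completely. Choose a finite 3-dimensional simplicial complex with a 3-connected map to $BG$. Embed it
in ${\bf R}^7$, and let $M$ be the boundary of a smooth regular neighborhood. Then $M$ is a closed,
oriented, stably parallelizable 6-manifold. Since the complex has codimension 4, the map $M\la BG$ is
3-connected.

Triangulate $M$, and let $X$ be the 3-skeleton of its universal cover $\widetilde M$. The complex $X$
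is 2-connected and $G$ acts freely on it. Each closed simplex is disjoint from its other translates.
We write $C^i$ for the cochain groups of $X$, with differential $\delta$, and set
\[ \Lambda=H^3(X)=C^3/\delta C^2. \]
This is a free abelian group of finite rank.

Let $\sigma$ be the involution which exchanges the factors of $X\times X$, and let
$\Pi=G\times\langle\sigma\rangle$, with $G$ acting diagonally. The action of $\Pi$ is free outside
the union $S$ of the disjoint subspaces
\[ X_g=\{(x,gx)\ :\ x\in X\},\qquad g\in G,\quad g^2=1. \]
The element $g\sigma$ fixes $X_g$ pointwise, and the stabilizer of $X_g$ is
$Z_g\times\langle g\sigma\rangle$, where $Z_g$ is the centralizer of $g$ in $G$. Hence
\be
\label{sing}
H^*_\Pi(S)=\prod_{g}H^*(X/Z_g\times B\langle g\sigma\rangle),
\ee
where $g$ runs through the conjugacy classes of elements satisfying $g^2=1$.

The group $\Pi$ preserves the orientation of the normal bundle of the diagonal in
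$\widetilde M\times\widetilde M$. The Thom class of the diagonal therefore restricts to a class
\[ U\in H^6_\Pi(X\times X), \]
which vanishes on $X_g$ for $g\neq1$. On $X_1$ it is the Euler class of the tangent bundle of $M$,
twisted by the sign character of $\sigma$. Since this tangent bundle is trivial over the 3-complex
$X/G$, we have
\be
\label{euler}
U|_{X_1}=c^3,
\ee
where $c$ is the generator of $H^2(B\langle\sigma\rangle)$.

Forgetting $\sigma$, we obtain from $U$ an element
\[ \Delta\in H^6_G(X\times X)=(\Lambda\otimes\Lambda)_G. \]
On this group, $\sigma$ acts by $x\otimes y\mapsto-y\otimes x$. We define
\[ \kappa\in(\Gamma_2\Lambda)_G \]
to be the image of $\Delta$ under the product map. Since $\sigma\Delta=\Delta$, we have $2\kappa=0$.

\begin{proposition}
\label{pr:univ}
i) For every action of $G$ on a pair $(B,\tau)$, we have $2\,o(\tau)=0$. If $\kappa=0$, then
$o(\tau)=0$.

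ii) If $\kappa\neq0$, then for some $r$ and $m$ there is an action of $G$ on $\Hyp((\Z/2^r)^m)$ which
does not lift.
\end{proposition}
{\bf Proof:} The group $H^3(G,B^\vee)$ is the character group of $H_3(G,B)$, and the latter is a
quotient of
\[ H_3(X/G,B)=\Hom_G(\Lambda,B). \]
Let $z$ be the cycle which corresponds to $f:\Lambda\la B$, and let $v\in H^3(M,B)$ be its Poincar\'e
dual. By proposition \ref{pr:wu}, the value of $o(\tau)$ on $z$ is the value of $b(v\cup v)$ on $M$.
This is the self-intersection number of $z$, with coefficients paired by $b$. It is also the
intersection number of the diagonal with the cycle $b(z\times z)$ in
$(\widetilde M\times\widetilde M)/G$. Thus
\be
\label{pairing}
\langle o(\tau),z\rangle=b\big((f\otimes f)\Delta\big)=(\tau\circ\Gamma_2f)(\kappa),
\ee
the signs being immaterial. This proves {\it i}).

If $\kappa\neq0$, it is an element of order 2 in a finitely generated abelian group. It is therefore
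detected by a homomorphism $(\Gamma_2\Lambda)_G\la2^{-r}\Z/\Z$, that is, by an invariant quadratic
map $\tau$ on $\Lambda$. Since $\Lambda$ is free, $\tau$ is the diagonal of a bilinear form with
values in $2^{-r}\Z/\Z$. Both descend to $B=\Lambda/2^r$. Formula (\ref{pairing}), applied to the
projection $f$, shows that $o(\tau)\neq0$ on $B$. We conclude by lemma \ref{le:hyp}.

\begin{proposition}
\label{pr:su3}
If $G$ is a subgroup of $SU(3)$, then $\kappa=0$.
\end{proposition}
{\bf Proof:} Let $W={\bf C}^3$. Make it a representation of $\Pi$ by letting $\sigma$ act by $-1$,
and let $\Phi\in H^6(\Pi)$ be its third Chern class. We compare $\Phi$ with $U$ on each factor of
(\ref{sing}).

An $SU(3)$-bundle over a 3-complex is trivial. The restriction of $\Phi$ to $X_1$ is therefore $c^3$,
as is that of $U$ by (\ref{euler}). An involution $g\neq1$ in $SU(3)$ has eigenvalues $1,-1,-1$, so
that $g\sigma$ fixes a complex plane in $W$. Over $X/Z_g\times B\langle g\sigma\rangle$, this plane
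defines a direct summand of rank 2 which is pulled back from the 3-complex $X/Z_g$. Its second Chern
class is zero. Hence $\Phi$ vanishes on $X_g$, as does $U$.

It follows that $U-\Phi$ comes from
\[ H^6_\Pi(X\times X,S)=H^6((X\times X)/\Pi,\,S/\Pi). \]
This is the top cohomology group of a 6-dimensional pair, and $\Pi$ acts freely outside $S$. Every
element of it is therefore a transfer from $H^6_G(X\times X,S)$. Moreover, the image of $\Phi$ in
$H^6_G(X\times X)$ is zero, since it is pulled back from $X/G$. We find that $\Delta=y+\sigma y$ for
some $y\in(\Lambda\otimes\Lambda)_G$. Such an element is a sum of terms $x\otimes x'-x'\otimes x$,
and its image in $(\Gamma_2\Lambda)_G$ is zero.

\bigskip

Conversely, the vanishing of $\kappa$ forces the existence of a class which behaves like this Chern
class.

\begin{proposition}
\label{pr:phi}
If $\kappa=0$, there exists a class $\Phi\in H^6(\Pi)$ with the following properties.

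i) The restriction of $\Phi$ to $\langle\sigma\rangle$ is nonzero.

ii) For every involution $g\neq1$ in $G$, the pullback of $\Phi$ to
$X/Z_g\times B\langle g\sigma\rangle$ is zero.
\end{proposition}
{\bf Proof:} The cellular cochain complex of $(X\times X)/G$ is $D=(C^*\otimes C^*)_G$. The groups
$H^*_\Pi(X\times X)$ are computed by the total complex of
\[ D\stackrel{1-\sigma}{\la}D\stackrel{1+\sigma}{\la}D\stackrel{1-\sigma}{\la}\cdots \]

The kernel of $\Gamma_2C^3\la\Gamma_2\Lambda$ is generated by the products
$\delta\phi\cdot\psi$, with $\phi\in C^2$ and $\psi\in C^3$, and by the elements
$\gamma_2(\delta e)$, where $e$ is the cochain dual to a 2-simplex. The former are images of
coboundaries $\delta\phi\otimes\psi$. Since $\kappa=0$, we can therefore represent $\Delta$ by a
cochain $y_6\in D^6$ whose image in $(\Gamma_2C^3)_G$ has the form $\sum n_e\gamma_2(\delta e)$.
Applying the inclusion of $\Gamma_2C^3$ in $C^3\otimes C^3$, we obtain
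\be
\label{y6}
(1-\sigma)y_6=\sum n_e\,\delta e\otimes\delta e.
\ee
Set
\[ y_5=\sum n_e\,e\otimes\delta e,\qquad y_4=\sum n_e\,e\otimes e. \]
Then
\[ (1-\sigma)y_6=\delta y_5,\qquad(1+\sigma)y_5=\delta y_4,\qquad(1-\sigma)y_4=0. \]
With suitable signs, these three cochains form a cocycle of the total complex. Its class
$y\in H^6_\Pi(X\times X)$ maps to $\Delta$. It restricts to zero on the orbit of a vertex $(x,x)$,
since it has no component in $D^0$.

We claim that $y$ vanishes on the subspaces $X_g$ with $g\neq1$. They lie in the $\Pi$-subcomplex $T$
which is the union of the products $s\times gs$, for all closed simplices $s$ and all involutions
$g\neq1$. Each cell of $T$ is a product of two disjoint simplices. Hence $y_4$, $y_5$ and the
right-hand side of (\ref{y6}) all vanish on $T$. A 6-cell $s\times gs$ of $T/G$ is mapped to itself by
$\sigma$, with its orientation reversed. Equation (\ref{y6}) thus shows that twice the value of $y_6$
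on this cell is zero. So $y_6$ also vanishes on $T$, and the claim follows.

The class $u=U-y$ is therefore zero on $X_g$ for $g\neq1$. By (\ref{euler}), it restricts to $c^3$ at
a vertex $(x,x)$. Finally, its image in $H^6_G(X\times X)$ is zero. It only remains to show that $u$
comes from $H^6(\Pi)$.

Consider the spectral sequence
\[ H^i(\Pi,H^j(X\times X))\Longrightarrow H^{i+j}_\Pi(X\times X), \]
and the corresponding one for $G$. Both are concentrated in the rows $j=0,3,6$. In both,
$E_\infty^{3,3}$ is a subgroup of $E_2^{3,3}$, since no differential can reach this position. The
class $u$ vanishes in $H^6(X\times X)$, and so defines an element of $H^3(\Pi,H^3(X\times X))$. This
element restricts to zero on $G$. But the $\Pi$-module $H^3(X\times X)=\Lambda\oplus\Lambda$ is
coinduced from $G$, so that restriction to $G$ is injective on its cohomology, by Shapiro's lemma.
The element is therefore zero, and $u$ comes from the bottom row.

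\section{Sextics and finite groups of symmetries}

\indent\indent We now examine the restriction of the class $\Phi$ to the elementary abelian
2-subgroups of $G$. The mod 2 cohomology ring of such a group $E$ is the symmetric algebra on the dual
of $E$. When $E$ has rank two, we write it as $\F[a,a']$. The element
\be
\label{dickson}
\big(aa'(a+a')\big)^2=a^4a'^2+a^2a'^4
\ee
does not depend on the choice of the basis $a,a'$.

\begin{lemma}
\label{le:sextic}
Suppose that $\kappa=0$. Then $G$ contains no subgroup isomorphic to $(\Z/2)^3$. For each subgroup
$E\simeq(\Z/2)^2$, the element (\ref{dickson}) lies in the image of $H^6(G,\Z)\la H^6(E,\F)$.
\end{lemma}
{\bf Proof:} Let $E$ be any elementary abelian 2-subgroup, and let $\Phi$ be as in proposition
\ref{pr:phi}. Modulo 2, the restriction of $\Phi$ to the vector space $E\times\langle\sigma\rangle$ is
a form $\varphi$ of degree six. It is nonzero by property {\it i}).

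Let $g\neq1$ be an element of $E$, and write the vector space as $E\times\langle g\sigma\rangle$. The
map $H^i(E,\F)\la H^i(X/E,\F)$ is injective for $i\leq3$. Property {\it ii}) therefore says that all
the monomials of $\varphi$ have degree at least 4 in the variables of $E$. In other words, the sextic
$\varphi$ has multiplicity at least 4 at the point $g\sigma$.

A sextic in three variables $l_1,l_2,l_3$ with multiplicity at least 4 at the three coordinate points
has degree at most 2 in each variable. It is thus a scalar multiple of $(l_1l_2l_3)^2$. Let $t$ be the
linear form which vanishes on $E$ and takes the value 1 on $\sigma$. When $E$ has rank two, the three
vectors $g\sigma$ form a basis, whose dual basis is $t+a$, $t+a'$, $t+a+a'$. Hence
\[ \varphi=\big((t+a)(t+a')(t+a+a')\big)^2. \]
Setting $t=0$, we see that the restriction of $\Phi$ to $G$ maps to (\ref{dickson}).

Suppose now that $E$ has rank three. For each of the seven nonzero linear forms $\chi$ on $E$, the
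hyperplane $t+\chi=0$ contains four of the vectors $g\sigma$. Three of them form a basis of it, and
the fourth is their sum. On this hyperplane, $\varphi$ is a scalar multiple of $(l_1l_2l_3)^2$ which
vanishes at $(1,1,1)$, so it is zero. The nonzero sextic $\varphi$ is then divisible by seven
distinct linear forms, which is impossible.

\bigskip

The second condition in this lemma excludes some groups of rank two. Let $Q_8$ be the quaternion
group of order 8. For $m\geq2$ and $n\geq1$, set
\[ P_{m,n}=\langle x,y\ |\ x^{2^m}=y^{2^n}=1,\ yxy^{-1}=x^{1+2^{m-1}}\rangle. \]

\begin{lemma}
\label{le:meta}
Let $P$ be $Q_8\times\Z/2$, or one of the groups $P_{m,n}$ with $m,n\geq2$. Then $P$ has a central
subgroup $E\simeq(\Z/2)^2$ for which (\ref{dickson}) is not in the image of
$H^6(P,\Z)\la H^6(E,\F)$.
\end{lemma}
{\bf Proof:} In the first case, let $E$ be the center. The image of the mod 2 cohomology of $Q_8$ in
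that of its center is $\F[a^4]$. By the K\"unneth formula, the monomial $a^2a'^4$ occurs in no class
restricted from $P$.

In the second case, let $E$ be generated by $x^{2^{m-1}}$ and $y^{2^{n-1}}$, with dual basis $a,a'$.
Let $\zeta$ be a primitive $2^m$th root of unity, and let $u\in H^2(\langle x\rangle)$ be the Chern
class of the character $x\mapsto\zeta$. The invariants of $y$ in
$H^{2j}(\langle x\rangle)=(\Z/2^m)u^j$ are generated by $u^j$ when $j$ is even, and by $2u^j$ when
$j$ is odd. We introduce three classes on $P$.

\smallskip

{\it i}) The Chern class $z$ of a faithful character of the quotient $\langle y\rangle$. It restricts
to $a'^2$ on $E$.

{\it ii}) The Chern class $w$ of the character $x\mapsto\zeta^2$, $y\mapsto1$. It restricts to $2u$ on
$\langle x\rangle$, and to zero on $E$.

{\it iii}) The second Chern class $p$ of the representation induced from the character
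$x\mapsto\zeta$, $y^2\mapsto1$ of $\langle x,y^2\rangle$. It restricts to an odd multiple of $u^2$ on
$\langle x\rangle$. Since $n\geq2$, it restricts to $a^4$ on $E$.

\smallskip

Consider the spectral sequence
$H^i(\langle y\rangle,H^j(\langle x\rangle))\Longrightarrow H^{i+j}(P)$. Its nonzero terms of total
degree six have $i$ even. By periodicity, each is generated by the product of $z^{i/2}$ with an
invariant class. It follows that $H^6(P)$ is generated by $wp$, $zp$, $z^2w$ and $z^3$. These classes
restrict on $E$ to $0$, $a^4a'^2$, $0$ and $a'^6$, whose span does not contain (\ref{dickson}).

\begin{theorem}
\label{th:groups}
The following conditions on a finite group $G$ are equivalent.

i) Every action of $G$ on an abelian group $B$ which preserves a quadratic map $\tau:B\la\QZ$ lifts
to the braided groupoid $\cc(B,\tau)$.

ii) Every action of $G$ by isometries on one of the hyperbolic forms $\Hyp((\Z/2^r)^m)$ lifts.

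iii) No subgroup of $G$ is isomorphic to $(\Z/2)^3$, to $Q_8\times\Z/2$, or to $P_{m,n}$ with
$m,n\geq2$.

iv) The Sylow 2-subgroups of $G$ embed in $U(2)$.
\end{theorem}
{\bf Proof:} It is clear that {\it i}) implies {\it ii}). If {\it ii}) holds, then $\kappa=0$ by
proposition \ref{pr:univ}, and {\it iii}) follows from lemmas \ref{le:sextic} and \ref{le:meta}.

Assume {\it iii}), and let $P$ be a Sylow 2-subgroup. We first show that the centralizer in $P$ of
any subgroup $E\simeq(\Z/2)^2$ of $P$ is abelian. Every involution of this centralizer lies in $E$,
since $P$ contains no $(\Z/2)^3$. If the centralizer is not abelian, it contains a minimal non-abelian
subgroup $P_0$. By R\'edei's classification \cite{redei}, $P_0$ is $Q_8$, or one of the groups
$P_{m,n}$, or a group of order $2^{m+n+1}$ generated by elements $x,y$ of orders $2^m,2^n$ whose
commutator is central of order 2.

In the last case, the three involutions $x^{2^{m-1}}$, $y^{2^{n-1}}$ and $[x,y]$ cannot all lie in
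$E$. The group $P_{m,1}$ has a non-central involution, and is therefore excluded as well. The other
groups $P_{m,n}$ are excluded by {\it iii}). Finally, if $P_0=Q_8$, then $P_0E\simeq Q_8\times\Z/2$,
which contradicts {\it iii}). This proves our assertion.

If $P$ is abelian, it has rank at most two and embeds in $U(2)$. If it is not abelian, its center is
cyclic by what we have just shown, so that $P$ has a faithful irreducible representation. It then
suffices to find an abelian subgroup of index 2, since this representation will have degree at most
2. If $P$ has a normal subgroup isomorphic to $(\Z/2)^2$, we take its centralizer. If it has none,
then all the abelian normal subgroups of $P$ are cyclic. The group $P$ is then dihedral, semidihedral
or generalized quaternion (\cite{gor}, theorem 5.4.10), and has a cyclic subgroup of index 2. This
proves {\it iv}).

Assume {\it iv}). Since $U(2)$ embeds in $SU(3)$, propositions \ref{pr:su3} and \ref{pr:univ} show
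that $o(\tau)$ restricts to zero on a Sylow 2-subgroup. By transfer, $o(\tau)$ is killed by an odd
integer. It is also killed by 2, so that it vanishes and {\it i}) holds.

\begin{remark}
{\rm {\it i}) In particular, a finite abelian group has an obstructed action if and only if it
contains $(\Z/2)^3$. The symmetric group on $n$ letters has one if and only if $n\geq6$.

\medskip

{\it ii}) The form $\Hyp(B)$ defines the Drinfeld center of the category of $B$-graded vector spaces.
A $G$-crossed braided extension of a category includes an action of $G$ on it. For an obstructed
action on $\Hyp(B)$, there is therefore no $G$-crossed braided extension of this center which permutes
the simple objects in the given way.}
\end{remark}

\section{Hyperbolic forms over the field with two elements}

\indent\indent We finally consider the action of the full orthogonal group $O^+_{2n}(\F)$ on
$\Hyp(\F^n)$. Here it is convenient to describe the obstruction by a cocycle.

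Suppose that $\tau(x)=\beta(x,x)$, with $\beta$ bilinear. We may then take $\cc(B,\tau)$ to be strict,
with braiding $\beta$. An isometry $g$ is lifted to a braided equivalence by any bilinear form $J_g$
whose antisymmetrization is $g\beta-\beta$. An isomorphism between the composite of the lifts of $g$
and $g'$ and the lift of $gg'$ is a function $T_{g,g'}:B\la\QZ$ such that
\be
\label{T}
T_{g,g'}(x+y)-T_{g,g'}(x)-T_{g,g'}(y)=(J_g+gJ_{g'}-J_{gg'})(x,y).
\ee
The coboundary of the 2-cochain $T$ takes its values in $B^\vee$. Its class is, up to sign, the
Postnikov invariant of the 2-group of braided self-equivalences, pulled back to $G$. It vanishes if
and only if the action lifts.

Let $V$ be a finite-dimensional $\F$-vector space, with a possibly degenerate alternating form
$\omega$. We also view $\omega$ as a map $V\la V^*$. Let $G_0$ be a group of automorphisms of
$(V,\omega)$. The involution
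\[ s(x,\xi)=(x,\xi+\omega(x,-)) \]
is an isometry of $\Hyp(V)=V\oplus V^*$, and it commutes with $G_0$. By a refinement of $\omega$ we
mean a quadratic form $f:V\la\F$ with bilinear form $\omega$.

\begin{lemma}
\label{le:siegel}
If the action of $G_0\times\langle s\rangle$ on $\Hyp(V)$ lifts, there exist a refinement $f$ of
$\omega$ and a 1-cocycle $h\mapsto x_h$ from $G_0$ to $V$ such that
\be
\label{cond}
hf-f=\omega(x_h,-)\qquad\mbox{for all }h\in G_0.
\ee
\end{lemma}
{\bf Proof:} Take $\beta((x,\xi),(x',\xi'))=\frac12\xi(x')$, and choose a bilinear form $J$ on $V$
whose antisymmetrization is $\omega$. For $g=hs^\epsilon$ with $\epsilon\in\{0,1\}$, we may take
$J_g=\frac12\epsilon J$, pulled back from $V$.

The right-hand side of (\ref{T}) is then $\frac12\epsilon'S_h$, where $S_h=hJ-J$ is symmetric. Choose
a quadratic map $Q_h:V\la\frac14\Z/\Z$ with bilinear form $\frac12S_h$, and set
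$T_{g,g'}=\epsilon'Q_h$. Let $f_0$ be the refinement $x\mapsto J(x,x)$, and let $d_h=hf_0-f_0$. We
have $2Q_h=\frac12d_h$. Since the exponent of $s$ in $g'g''$ is
$\epsilon'+\epsilon''-2\epsilon'\epsilon''$, the coboundary of $T$ is given by
\[ (\delta T)(g,g',g'')=\epsilon''\,(hQ_{h'}-Q_{hh'}+Q_h)+\epsilon'\epsilon''\,{\textstyle\frac12}d_h. \]
We identify $\Hyp(V)$ with its dual by means of $b$, and denote by $t$ the generator of
$H^1(\langle s\rangle,\F)$. The formula shows that the obstruction is the image of
\be
\label{class}
[\delta Q]\,t+[d]\,t^2\in H^3(G_0\times\langle s\rangle,V^*)
\ee
under the first map in the exact sequence
\[ 0\la V^*\la\Hyp(V)\la V\la0. \]

The connecting homomorphism of this sequence is $x\mapsto t\,\omega(x)$. If the obstruction vanishes,
the class (\ref{class}) is of this form. The involution $s$ acts trivially on $V$ and on $V^*$, so that
we may compare the coefficients of $t^2$ by the K\"unneth formula. We find that $[d]$ lies in the image
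of $\omega:H^1(G_0,V)\la H^1(G_0,V^*)$. After adding a suitable linear form to $f_0$, this is the
relation (\ref{cond}).

\begin{theorem}
\label{th:toric}
The action of $O^+_{2n}(\F)$ on $\Hyp(\F^n)$ lifts to the associated braided groupoid if and only if
$n\leq5$.
\end{theorem}
{\bf Proof:} A lift for $n$ restricts to a lift for every smaller integer. It therefore suffices to
treat the cases $n=6$ and $n=5$.

For $n=6$, let $V=W\oplus R$, where $W$ is symplectic of dimension 4 and $R$ is the radical of
$\omega$, of dimension 2. Let $G_0$ be the group of automorphisms of $(V,\omega)$ which fix $R$
pointwise. It contains $\mathrm{Sp}(W)$, together with the commuting involutions
\[ u_{r,w}(x)=x+\omega(w,x)\,r\qquad(r\in R,\ w\in W). \]
We will show that (\ref{cond}) has no solution.

Suppose that $f$ and $x_h$ form a solution. For $u=u_{r,w}$, we have $uf-f=f(r)\,\omega(w,-)$, so that
$x_u\equiv f(r)w$ modulo $R$. Since $u$ commutes with $u'=u_{r',w'}$, the cocycle condition gives
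$(u-1)x_{u'}=(u'-1)x_u$, that is,
\[ \omega(w,w')f(r')\,r=\omega(w,w')f(r)\,r'. \]
Taking $\omega(w,w')=1$ and for $r,r'$ a basis of $R$, we see that $f$ vanishes on $R$. Hence
$x_u\in R$ for all these involutions $u$.

Fix $r\neq0$ and a linear form $\ell$ on $R$ with $\ell(r)=1$. The function
$\mu(w)=\ell(x_{u_{r,w}})$ is then linear on $W$. For $h\in\mathrm{Sp}(W)$, we apply the cocycle
condition to the relation $hu_{r,w}=u_{r,hw}h$, and obtain
\[ \mu(w)+\mu(hw)=\omega(x_h,hw)=f(w)+f(hw). \]
Thus $f+\mu$ is a refinement of $\omega$ on $W$ which is invariant under $\mathrm{Sp}(W)$. It is
constant on the nonzero vectors, and $\omega(w,w')$ is then equal to this constant for all independent
$w,w'$. This is absurd in dimension 4. By lemma \ref{le:siegel}, the action of
$G_0\times\langle s\rangle$ does not lift.

For $n=5$, we use the vertex operator algebra ${\cal V}=V^+_{\sqrt2E_8}$, the fixed part of the lattice
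vertex operator algebra of $\sqrt2E_8$ under a lift of $-1$. It is rational and $C_2$-cofinite
\cite{abd}, \cite{djl}, so that its modules form a modular tensor category \cite{huang}. By results of
Griess and Shimakura \cite{griess}, \cite{shim1}, \cite{shim2}, the irreducible modules are invertible
and form a group isomorphic to $\F^{10}$. The conformal weight modulo 1 is a hyperbolic quadratic form
on this group, and $\mathrm{Aut}({\cal V})$ maps isomorphically onto its orthogonal group
$O^+_{10}(\F)$.

The group $\mathrm{Aut}({\cal V})$ acts on the category of modules by twisting the action of
${\cal V}$. Twisting leaves unchanged the underlying spaces, the Virasoro operators and the
intertwining operators, in terms of which the tensor product and its associativity and braiding are
defined. This is therefore an action by braided equivalences. The quadratic map defined by the
braiding has the same bilinear form as the conformal weight. The two differ by a character of $\F^{10}$
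which is invariant under $O^+_{10}(\F)$, and hence trivial. The action of $\mathrm{Aut}({\cal V})$ on
the invertible modules is thus the required lift.

\end{document}
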